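\documentclass[journal, compsoc, onecolumn]{IEEEtran}

\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{braket}
\usepackage{listings}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\rt}{\mathrm{rt}}
\newcommand{\Zm}{\mathbb{Z}_M}

\begin{document}

\title{Optimal Quantum Multiplication on Qubit Lattices with Standard Cells and a Constant Number of Routing Steps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We design a quantum multiplier in which qubits are routed between standard cells only a constant number of times. The circuit multiplies two $n$-bit integers exactly, consists of NOT, CNOT and Toffoli gates, and uses no ancillae. On a cubic lattice it has depth $O(n^{1/3})$ and $O(n^{4/3})$ gates, SWAPs included. In the standard cell multiplier of Dobbs, Friedman and Paler, both the SWAP depth and the SWAP count are quadratic. We prove that our bounds are optimal up to constant factors, whatever number of ancillae is allowed. The lower bound on gates also holds with measurements and feed-forward, and extends to the distance over which neutral atoms are shuttled. More generally, we determine the optimal depth and gate count on every rectangular lattice of fixed dimension, and bound the depth on every bounded-degree device by its routing number plus $n^{\varepsilon}$, up to a constant factor. The results are asymptotic, and the constants are large.
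\end{abstract}

\section{Introduction}
\label{sec:intro}

On a device with nearest-neighbour interactions, moving the qubits of a large circuit can cost more than computing with them. The standard cell approach of Dobbs, Friedman and Paler~\cite{dobbs} controls this cost by designing a circuit together with its layout. Their main example is a multiplier. We determine, up to constant factors, the smallest cost that any multiplier can have on a rectangular lattice, and we reach it with standard cells and no ancillae.

Sections~\ref{sec:motiv}--\ref{sec:na} give the problem, the earlier work and our results. Section~\ref{sec:method} builds a library of cells, assembles the multiplier from it (Sections~\ref{sec:borrow} and~\ref{sec:stages}) and calculates the cost of routing (Section~\ref{sec:routing}). Section~\ref{sec:res} proves matching lower bounds and compares the result with previous designs. The schedule of the adder is in the Appendix.

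\subsection{Motivation}
\label{sec:motiv}

The multiplier acts on two $n$-qubit registers $A$, $B$ and a $2n$-qubit register $C$:
\begin{equation}
\ket{a}_A\ket{b}_B\ket{0}_C\;\longmapsto\;\ket{a}_A\ket{b}_B\ket{ab}_C .
\label{eq:mul}
\end{equation}
In~\cite{dobbs}, the schoolbook circuit of~\cite{munoz} is tiled with cubic Toffoli cells. The reported SWAP count and SWAP depth are
\begin{equation*}
10n^2+6n-13\qquad\text{and}\qquad 4n^2+5n-13,
\end{equation*}
and the tiling occupies a tower of cross-section $2\times3$ with about $10.5n$ sites.

A cube that holds the $4n$ qubits of~\eqref{eq:mul} has diameter only $O(n^{1/3})$, and its qubits can be permuted arbitrarily in SWAP depth of the same order. It is natural to ask whether an entire multiplication can be as cheap as one such permutation, and whether this is possible when every site already holds data. We show that the answer to both questions is yes.

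\subsection{Related Work}
\label{sec:rel}

The corresponding question in classical VLSI is well understood. A planar multiplier of area $\mathcal A$ and time $T$ satisfies $\mathcal AT^2=\Omega(n^2)$~\cite{abelson,brent}, and there are designs with area $O(n)$ and time $O(\sqrt n)$~\cite{pv,preparata}. These are the closest precedents for our bounds. They erase information and use a linear amount of workspace, so they are not quantum circuits, let alone circuits on $4n$ qubits.

Fast quantum multipliers have mostly been designed for all-to-all connectivity. Karatsuba multiplication is possible with $O(n)$ ancillae~\cite{gidney}. Depth $O(\log^2n)$ is possible with $O(n\log n\log\log n)$ qubits~\cite{nie}, and depth $O(\log n)$ with $O(n^2)$ qubits~\cite{sun}. Kahanamoku-Meyer and Yao~\cite{kmy} multiply with $O(n^{1+\varepsilon})$ gates and no ancillae by using phase rotations. With ancillae, their depth is $O(n^\varepsilon)$ plus that of two quantum Fourier transforms. Halpenny, Sireesh and Wallden~\cite{halpenny} extend this method to in-place multiplication, with depth bounds that are superlinear.

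Any of these circuits can be placed on a lattice by routing each layer separately~\cite{beals}. The depth is then multiplied by the cost of a permutation. On a cube this gives $n^{1/3}(\log n)^{O(1)}$ from~\cite{nie} and $n^{1/3+\varepsilon}$ from~\cite{kmy}, in both cases with ancillae. Among designs made for lattices, Kutin~\cite{kutin} multiplies by a classical constant in linear depth on a line, and Pham and Svore~\cite{pham} reach polylogarithmic depth in 2D with measurements and a polynomially larger device. We know of no earlier quantum multiplier that attains the optimal depth on a square or cubic lattice, even with ancillae.

Lower bounds for multiplication commonly use the fact that multiplying by $2^t$ is a shift~\cite{abelson,brent,afshani}. Entanglement and rank across cuts have been used to bound quantum routing~\cite{bapat} and planar circuits for the Fourier transform~\cite{dong}. Light cones give $\Omega(n^{1/d})$ depth for addition in $d$ dimensions~\cite{choi}. Our lower bounds combine these ideas.

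\subsection{Proposed Approach}

We keep the alternation of routing and execution from~\cite{dobbs}, but let the cells grow to at most $n^\varepsilon$ qubits. Executing such a cell is still cheaper than routing across the device. The task is then to make the number of routing steps constant.

We multiply with a number-theoretic transform~\cite{pollard}. Grouping its butterflies into large blocks, as is done for hierarchical memories~\cite{bailey}, leaves a constant number of passes. The difficulty is that the transform needs several times more space than the operands, and there is none.

We find this space in two places. Most of it is borrowed, in an unknown state, from the parts of $A$ and $B$ that are currently idle. The unknown contents cancel by inclusion--exclusion, as in~\cite{benor,catalytic}. Borrowed qubits were used for quantum arithmetic in~\cite{haner}, and in-place accumulation of fast products was studied in~\cite{dumas}. The cancellation works modulo a number $M$. To make it valid over the integers, we give each long borrowed word a few clean qubits that prevent overflow.

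These clean qubits are taken from the unwritten part of $C$. Using the output as workspace is known from polynomial multiplication~\cite{roche,giorgi}. Here the clean qubits are only a polynomially small fraction of the problem size, so the unwritten part shrinks fast enough for a constant number of stages to fill $C$.

\subsection{Contributions}

Our results are the following.
\begin{enumerate}
\item For every fixed $\varepsilon>0$, the map~\eqref{eq:mul} is computed exactly on its own $4n$ qubits by a constant number of rounds of disjoint cells, each with at most $n^\varepsilon$ gates (Theorem~\ref{thm:rounds}).
\item On every connected device $G$ of bounded degree, this gives depth $O(\rt(G)+n^\varepsilon)$, where $\rt(G)$ is the SWAP depth needed for a worst-case permutation (Theorem~\ref{thm:device}).
\item On every rectangular lattice of fixed dimension, the optimal depth is $\Theta(D)$ and the optimal gate count is $\Theta(nD)$. Here $D$ is the longest side of the most compact sub-box that holds $4n$ qubits. One circuit without ancillae attains both (Theorems~\ref{thm:lower} and~\ref{thm:main}).
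\end{enumerate}

\subsection{Application to Neutral Atom Quantum Computers}
\label{sec:na}

Neutral atom computers can replace SWAP gates by shuttling, and can group atoms into zones~\cite{bluvstein}. As in~\cite{dobbs}, a cell can be read as an execution zone. Our multiplier then rearranges the atoms between zones a constant number of times, independent of $n$.

In each rearrangement, every atom has to travel a distance of only $O(D)$. The total distance is $O(nD)$, which is $O(n^{3/2})$ in a square array. Theorem~\ref{thm:lower} shows that shuttling distance and gate length together cannot be asymptotically smaller. This statement concerns distances only. We do not model the restrictions that deflectors place on simultaneous moves.

\section{Methods}
\label{sec:method}

Fix $0<\varepsilon\le1$ and put $\delta=\varepsilon/10$. Let $k$ be the power of two with $n^\delta\le k<2n^\delta$. We assume throughout that $n$ is large enough in terms of $\varepsilon$. Logarithms are binary. Until Section~\ref{sec:routing}, the constants in $O(\cdot)$ are absolute.

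A \emph{cell} is a circuit of NOT, CNOT and Toffoli gates with $O(k^3)$ qubits and $O(k^6)$ gates. A \emph{round} is a set of cells on pairwise disjoint qubits. A \emph{clean} qubit starts and ends in $\ket0$. A \emph{borrowed} qubit starts in an arbitrary state and is restored. Our circuits permute basis states without adding phases, so it is enough to verify them on basis states.

For a register $X$, we write $X[i{:}j]$ for its qubits $i,\dots,j-1$, counted from the least significant one and truncated at the end of $X$. The number of qubits of $X$ is $|X|$. A register also stands for the integer it holds, and addition into an integer register $Z$ is modulo $2^{|Z|}$.

\subsection{A Library of Standard Cells}
\label{sec:library}

A \emph{word operation} is a bijection $f$ of a set of strings of $O(k)$ bits, such that $f$ and $f^{-1}$ are computed on this set by Boolean circuits of size $O(k^2)$. One example is $(x,y)\mapsto(x,y\oplus g(x))$, where $g$ has a circuit of that size. The first type of cell lets many word operations share one workspace.

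\begin{lemma}
\label{lem:word}
Any $J$ word operations on pairwise disjoint qubits take one round and $O(J+k^2)$ clean qubits.
\end{lemma}
\begin{IEEEproof}
We use Bennett's method~\cite{bennett}. Compute $f(x)$ in a workspace, copy it, and uncompute the workspace. Then erase $x$ in the same way with the circuit for $f^{-1}$, and move $f(x)$ into its place. This takes $O(k^2)$ gates and $O(k^2)$ clean qubits. Let each cell execute up to $k^2$ operations in sequence with one workspace. It has $O(k^3)$ qubits and $O(k^4)$ gates. The $\lceil J/k^2\rceil$ cells need $O(J+k^2)$ clean qubits in total.
\end{IEEEproof}

The second type of cell performs part of a transform, and we first choose its modulus. Let $N_0$ be the power of two in $[4n,8n)$. Linnik's theorem~\cite{linnik} states that there is an absolute constant $\lambda$ such that, for every $q\ge2$, some prime $p\le q^\lambda$ satisfies $p\equiv1\pmod q$. Take such a prime for $q=N_0$. Let $M=p^e$ be the least power of $p$ that is at least $2^{3k+1}$, and put $w=\lceil\log M\rceil$. Then
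\begin{equation}
3k<w\le 3k+O(\log n)\le4k .
\label{eq:w}
\end{equation}
A \emph{word} is a register of $w$ qubits holding an integer in $[0,M)$. Schoolbook multiplication and division give circuits of size $O(k^2)$ for addition and multiplication modulo $M$.

Let $\omega_0$ have order $N_0$ modulo $p$, and put $\omega=\omega_0^{p^{e-1}}$. We have $\omega_0^{N_0/2}\equiv-1\pmod p$. Raising this congruence to the odd power $p^{e-1}$ gives $\omega^{N_0/2}\equiv-1\pmod M$.

\begin{lemma}
\label{lem:conv}
Let $N$ be a power of two with $2\le N\le N_0$. Let $U,V,W$ be arrays of $N$ words, viewed as elements of $R=\Zm[\xi]/(\xi^N-1)$. The update $W\leftarrow W\pm UV$ takes $O(1/\delta)$ rounds and $O(N+k^2)$ clean qubits.
\end{lemma}
\begin{IEEEproof}
Put $\zeta=\omega^{N_0/N}$, so that $\zeta^{N/2}=-1$. The radix-2 transform starts from $\xi^N-1$ and repeatedly splits
\[
\xi^{2h}-r^2=(\xi^h-r)(\xi^h+r),\qquad h=N/2,N/4,\dots,1 .
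\]
A modulus of degree $2h$ has the form $\xi^{2h}-\zeta^j$ with $2h\mid j$. Taking $r=\zeta^{j/2}$ and $-r=\zeta^{j/2+N/2}$ preserves this form. A residue $f_0+\xi^hf_1$ is replaced by the pair $(f_0+rf_1,\,f_0-rf_1)$. This is a ring homomorphism, and it is bijective because $2r$ is a unit modulo $M$. Hence the transform is a ring isomorphism $R\to\Zm^N$. It has $\log N$ layers of butterflies, and each butterfly is a word operation. Layer $h=2^i$ pairs the words whose indices differ only in bit $i$.

Divide the layers into consecutive groups of at most $2\log k$. For each group choose a set $I$ of $\min(2\log k,\log N)$ bit positions containing those that the group uses. The words whose indices agree outside $I$ interact only with each other during this group. We assign them to one cell with a single workspace of $O(k^2)$ clean qubits. The cell has $O(k^3)$ qubits and $O(k^4\log k)$ gates. Each group is therefore one round with $O(N+k^2)$ clean qubits, and there are $\lceil\log N/(2\log k)\rceil=O(1/\delta)$ groups.

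Transform $U$, $V$ and $W$. Apply $W_j\leftarrow W_j\pm U_jV_j \bmod M$ for all $j$ by Lemma~\ref{lem:word}. Then run the three transforms backwards.
\end{IEEEproof}

The library also contains an adder, which is a block version of the carry-lookahead adder of~\cite{draper}. Its schedule and the proof of the next lemma are in the Appendix.

\begin{lemma}
\label{lem:add}
Let $|Z|\le2n$. Let $Y$ be an integer whose bits are either the constant $0$ or stored in distinct qubits outside $Z$. The update $Z\leftarrow Z\pm Y$ takes $O(1/\delta)$ rounds and $O(|Z|/k+k^2)$ clean qubits.
\end{lemma}

\subsection{Compiling with Borrowed Qubits}
\label{sec:borrow}

We next add a product into a register. The words of the transform are built almost entirely from borrowed qubits.

\begin{lemma}
\label{lem:core}
Let $X,Y,Z$ be disjoint registers with $|X|,|Y|\le\ell\le n$ and $\ell,|Z|\le m\le2n$. The update $Z\leftarrow Z\pm XY$ takes $O(1/\delta)$ rounds, at most $36(\ell+k)$ borrowed qubits, and $O((m/k)\log n+k^2)$ clean qubits.
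\end{lemma}
\begin{IEEEproof}
Cut $X$ and $Y$ into $J=\lceil\ell/k\rceil$ digits of $k$ bits, padding with constant zeros. Let $x(\xi)$ and $y(\xi)$ be the polynomials with these digits as coefficients. Their product over the integers, $z(\xi)=\sum_jz_j\xi^j$, satisfies
\begin{equation}
z(2^k)=XY,\qquad \deg z\le2J-2,\qquad 0\le z_j<J\,2^{2k}\le2^{3k}.
\label{eq:z}
\end{equation}
Let $N$ be the least power of two that is at least $2J$. Then $N<4J\le N_0$.

Form three arrays $U,V,W$ of $N$ words. In every word the lower $3k$ qubits are borrowed and the upper $w-3k$ are clean. Whatever the borrowed qubits hold, each word starts below $2^{3k}<M$ and is a valid residue. We borrow $9kN\le36(\ell+k)$ qubits. By~\eqref{eq:w}, the words contain $O(N\log n)$ clean qubits.

Write $[W]$ for the integer $\sum_jW_j2^{jk}$. Listing~\ref{lst:core} adds $XY$ to $Z$. Running it backwards subtracts $XY$.

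\begin{lstlisting}[caption={Adding a product with borrowed qubits. Lines 02--09 are computed in the ring $R$.}, mathescape, label={lst:core}]
01: Z -= [W]
02: W += U * V
03: U += x
04: W -= U * V
05: V += y
06: W += U * V
07: U -= x
08: W -= U * V
09: V -= y
10: Z += [W]
11: Run Lines 02-09 backwards
\end{lstlisting}

In terms of the initial values of $U$ and $V$, Lines 02--09 change $W$ by
\[
UV-(U+x)V+(U+x)(V+y)-U(V+y)=xy ,
\]
and they restore $U$ and $V$. Since $\deg z<N$, word $j$ of $W$ becomes $W_j+z_j \bmod M$. By~\eqref{eq:z} we have $W_j+z_j<2^{3k+1}\le M$, so no reduction takes place. The integer $[W]$ therefore increases by exactly $z(2^k)=XY$, and Lines 01 and 10 together add $XY$ to $Z$. Line 11 restores $W$, so all borrowed and clean qubits are returned.

The products use Lemma~\ref{lem:conv}, and the updates of $U$ and $V$ use Lemma~\ref{lem:word}. For Lines 01 and 10, split the sum $[W]$ into four parts according to $j\bmod4$. Because $w\le4k$, the words in one part occupy disjoint bit positions. Each part is thus added by one call of Lemma~\ref{lem:add}. There is a constant number of calls in total. Since $N=O(m/k+1)$, the stated bounds follow.
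\end{IEEEproof}

The borrowed qubits can be supplied by the operand registers themselves.

\begin{lemma}
\label{lem:mac}
There is an absolute constant $\alpha$ with the following property. Let $X,Y,Z$ be sub-registers of $A,B,C$ respectively, each with at most $m\le2n$ qubits. The update $Z\leftarrow Z\pm XY$ takes $O(1/\delta)$ rounds. Apart from $A$, $B$ and $Z$, it uses at most
\[
\kappa(m)=\alpha\left(\frac mk\log n+k^2\right)
\]
qubits, which are clean.
\end{lemma}
\begin{IEEEproof}
Put $\ell=\min(m,\lfloor n/20\rfloor)$. Cut $X$ and $Y$ into at most $21$ pieces each, so that $X=\sum_iX_i2^{i\ell}$ and $Y=\sum_jY_j2^{j\ell}$. For each pair $(i,j)$ in turn, use Lemma~\ref{lem:core} to add $\pm X_iY_j$ to the part of $Z$ that begins at position $(i+j)\ell$, if this part is not empty. During this call, at least $1.9n$ qubits of $A$ and $B$ lie outside $X_i$ and $Y_j$. We need to borrow at most $36(n/20+k)\le1.9n$ of them. All calls reuse the same clean qubits.
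\end{IEEEproof}

\subsection{Compiling without Ancillae}
\label{sec:stages}

We now write the product from its most significant end and use the unwritten end of $C$ as clean storage. Listing~\ref{lst:stages} gives the schedule. Each of Lines 04--07 is a call of Lemma~\ref{lem:mac}.

\begin{lstlisting}[caption={The multiplier on $4n$ qubits.}, mathescape, label={lst:stages}]
01: m = 2n
02: While m >= $k^3$:
03:    s = $\lceil m/\sqrt{k}\,\rceil$
04:    C[0:2s] += A[0:s] * B[0:s]     clean qubits: C[2s:3s]
05:    C[0:s]  -= A[0:s] * B[0:s]     clean qubits: C[2s:3s]
06:    C[s:m]  += A[s:m] * B[0:m]     clean qubits: C[0:s]
07:    C[s:m]  += A[0:s] * B[s:m]     clean qubits: C[0:s]
08:    m = s
09: C[0:m] += A[0:m] * B[0:m]         in a single cell
\end{lstlisting}

\begin{theorem}
\label{thm:rounds}
For every $0<\varepsilon\le1$ and all sufficiently large $n$, the map~\eqref{eq:mul} is computed exactly on $4n$ qubits in $O(\varepsilon^{-2})$ rounds. When the qubits of a cell are placed on a line, the cell takes at most $n^\varepsilon$ nearest-neighbour gates, SWAPs included.
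\end{theorem}
\begin{IEEEproof}
For $k^3\le m\le2n$ we have $m/\sqrt k\ge k^{5/2}$. Also $\log n=o(\sqrt k)$. It follows that
\[
\kappa(m)\le s,\qquad 3s\le m,\qquad s\le m/k^{1/3}.
\]
Hence every call has enough qubits for its workspace, and the loop runs $O(1/\delta)$ times.

We claim that whenever Line 02 is reached, $C[0{:}m]=0$ and $C[m{:}2n]=\lfloor ab/2^m\rfloor$. This holds for $m=2n$. Suppose that it holds at the start of an iteration, and write
\[
\bar a=a\bmod2^m=a_0+2^sa_1,\qquad \bar b=b\bmod2^m=b_0+2^sb_1,\qquad 0\le a_0,b_0<2^s .
\]
The qubits $C[2s{:}3s]$ are zero and lie outside the targets of Lines 04 and 05. Line 04 writes $a_0b_0$ without overflow, and Line 05 erases its lower $s$ bits. At this point
\[
C[0{:}s]=0,\qquad C[s{:}m]=\lfloor a_0b_0/2^s\rfloor ,
\]
so $C[0{:}s]$ is clean for Lines 06 and 07. These lines add $a_1\bar b+a_0b_1$ modulo $2^{m-s}$. Since
\[
ab\equiv\bar a\bar b=a_0b_0+2^s(a_1\bar b+a_0b_1)\pmod{2^m},
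\]
the register $C[s{:}m]$ now holds bits $s,\dots,m-1$ of $ab$. This proves the claim.

In Line 09 we have $m<k^3<n$, and it remains to write $ab\bmod2^m$. For each $i<m$, add $A[0{:}m-i]$ to $C[i{:}m]$, controlled on qubit $i$ of $B$. We use the adder of~\cite{takahashi}, which adds two $r$-bit registers in place with $O(r)$ CNOT and Toffoli gates and no ancillae, and XORs the outgoing carry into a further qubit. Taking that qubit to be the top bit of the target, and applying one CNOT from the top bit of the addend, gives addition modulo $2^{r+1}$. We attach the control to every gate of the adder. A NOT with three controls costs four Toffoli gates and one borrowed qubit~\cite{barenco}, and we borrow qubit $m$ of $A$. Line 09 thus has $3m+1=O(k^3)$ qubits and $O(m^2)=O(k^6)$ gates, so it is one cell.

The schedule has $O(1/\delta)$ iterations of $O(1/\delta)$ rounds each. On a line, a gate of a cell is executed by swapping its operands next to each other and swapping them back afterwards. This takes $O(k^3)$ SWAPs. A whole cell therefore takes $O(k^9)=O(n^{0.9\varepsilon})$ gates, which is at most $n^\varepsilon$ for large $n$.
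\end{IEEEproof}

The schedule can be written down in time polynomial in $n$. In particular, $p$ is polynomially bounded, so $p$ and $\omega_0$ can be found by exhaustive search.

If $C$ starts with an arbitrary value $c$, a single call of Lemma~\ref{lem:mac} computes $c+ab\bmod2^{2n}$. This takes $O(1/\varepsilon)$ rounds and $O(n^{1-\varepsilon/10}\log n)$ clean ancillae. Our claim of zero ancillae is for~\eqref{eq:mul}, which is the operation considered in~\cite{dobbs}.

\subsection{Cost of Routing}
\label{sec:routing}

A \emph{device} is a connected graph $G$ with one qubit at each vertex. CNOT and SWAP gates act on edges. A Toffoli gate acts on a path of three vertices, where it decomposes into a constant number of nearest-neighbour Clifford+T gates without ancillae. The \emph{routing number} $\rt(G)$ is the least SWAP depth that suffices for every permutation of the qubits~\cite{acg}. From here on, constants may depend on $\varepsilon$, on the maximum degree and on the dimension.

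\begin{theorem}
\label{thm:device}
Let $G$ be a device of bounded degree with $Q\ge4n$ vertices, and let $A,B,C$ be placed on it arbitrarily. For every fixed $0<\varepsilon\le1$, the map~\eqref{eq:mul} has an exact circuit on $G$ with
\begin{align*}
\text{depth}&=O(\rt(G)+n^\varepsilon),\\
\text{SWAP count}&=O(Q\,\rt(G)+n^{1+\varepsilon}),\\
\text{count of other gates}&=O(n^{1+\varepsilon}).
\end{align*}
Any qubits outside $A,B,C$ may be in an arbitrary state. They take part only in SWAPs, and every qubit ends at its initial vertex.
\end{theorem}
\begin{IEEEproof}
Suppose first that $G$ has a Hamiltonian path, as every rectangular lattice does. Before each round of Theorem~\ref{thm:rounds}, permute the qubits so that the cells occupy disjoint intervals of this path. Then execute the cells in parallel. After the last round, restore the initial placement. There are $O(1)$ permutations, each with depth at most $\rt(G)$ and at most $Q\,\rt(G)/2$ SWAPs. Each round has at most $4n$ cells, and so has depth at most $n^\varepsilon$ and at most $4n^{1+\varepsilon}$ gates.

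In general, the vertices of a connected graph can be ordered so that consecutive vertices are at distance at most three~\cite{karaganis}. Use this order in place of the path. A gate on two or three consecutive positions lies in the ball of radius six around the first of them. This ball has $O(1)$ vertices, so the gate can be executed inside it with $O(1)$ SWAPs that are then undone. Each ball meets $O(1)$ others. A greedy colouring of the balls therefore turns each layer of gates into $O(1)$ layers on $G$.
\end{IEEEproof}

\section{Results: Optimal Depth, Gate Count and Width}
\label{sec:res}

A \emph{box} is a rectangular lattice with sides $s_1,\dots,s_d$ and $Q=s_1\cdots s_d\ge4n$ sites. Distances are taken in the $\ell_1$ norm. Define
\begin{equation}
v(r)=\prod_{i=1}^d\min(s_i,r),\qquad D=\min\{r\in\mathbb N: v(r)\ge4n\}.
\label{eq:D}
\end{equation}
Thus $D$ is the longest side of the most compact sub-box that holds the registers. It satisfies $D\ge(4n)^{1/d}$.

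We prove the lower bounds in a model much more permissive than that of our circuit. An \emph{adaptive multiplier} keeps at most one qubit at each site. It may apply arbitrary one- and two-qubit gates, measure single qubits, and shuttle qubits to other sites. Every operation may depend on all earlier outcomes. Ancillae start in $\ket0$ and may end in any state. The outputs are at fixed sites, which may differ from those of the inputs. We only require that, for every product state of the input qubits, the output $\varrho$ on $A,B,C$ satisfies $\bra\phi\varrho\ket\phi>1/2$, where $\ket\phi$ is the ideal output.

In a run of such a multiplier, a two-qubit gate between sites at distance $r$ costs $2r$, and shuttling a qubit over distance $r$ costs $r$. All other operations are free. The \emph{transport cost} is the largest total cost of a run.

\begin{theorem}
\label{thm:lower}
Every adaptive multiplier on a box has transport cost at least $n(D-9)/16$. If it uses only nearest-neighbour gates and no shuttling, it has at least $n(D-9)/32$ two-qubit gates and depth at least $n(D-9)/(16Q)$. If it is also unitary, its depth is at least $(D-5)/16$ for every $Q$.
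\end{theorem}
\begin{IEEEproof}
Fix a site, and let $n$ other distinct sites lie at distances $\rho_1\le\dots\le\rho_n$ from it. At most $v(2\rho+1)$ sites are within distance $\rho$, so $j\le v(2\rho_j+1)$. The longest side of the box is at least $D$. For $r\le D-1$, its factor in~\eqref{eq:D} equals $r$, and the other factors do not decrease with $r$. Hence
\[
v(r)\le\frac r{D-1}\,v(D-1)<\frac{4nr}{D-1}\qquad(r\le D-1).
\]
This gives $2\rho_j+1>j(D-1)/(4n)$ when $2\rho_j+1\le D-1$, and the same inequality is immediate otherwise. Therefore
\begin{equation}
\sum_{j=1}^n\rho_j>\frac{n(D-9)}{16},\qquad \rho_n>\frac{D-5}8 .
\label{eq:dist}
\end{equation}

For $0\le t<n$, consider the product input $\ket{+}^{\otimes n}\ket{2^t}\ket0$. Its ideal output $\ket{\phi_t}$ consists of $n$ Bell pairs $(A_i,C_{i+t})$, where the subscripts now index single qubits. All other qubits are in basis states. Let $S_t$ be the sum of the distances between the output sites of the two halves of each pair. For fixed $i$, the qubits $C_{i+t}$ occupy $n$ distinct sites as $t$ varies. By~\eqref{eq:dist}, the average of $S_t$ exceeds $n(D-9)/16$. Fix a $t$ for which $S_t$ is at least the average.

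Fidelity is an average over the sequences of measurement outcomes. Some run therefore ends in a pure state $\ket\psi$ whose fidelity with $\ket{\phi_t}$ on $A,B,C$ exceeds $1/2$. Fix this run. Let $H$ be a hyperplane perpendicular to an axis and halfway between two layers of sites. Let $e_H$ be the number of Bell pairs that it separates. Charge $2$ to $H$ for each gate across it, charge $1$ for each qubit shuttled across it, and let $g_H$ be the total charge. Two sites at distance $r$ are separated by exactly $r$ of these hyperplanes. Thus $\sum_He_H=S_t$, and $\sum_Hg_H$ is at most the cost of the run.

The initial Schmidt rank across $H$ is one. A gate across $H$ multiplies it by at most four, and moving a qubit across $H$ multiplies it by at most two. Gates and measurements on one side do not increase it. So $\ket\psi$ has Schmidt rank at most $2^{g_H}$. The same holds for each of its components when the ancillae are expanded in the computational basis.

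The state $\ket{\phi_t}$ has $2^{e_H}$ equal Schmidt coefficients across $H$. Its squared overlap with a unit vector of Schmidt rank at most $2^{g_H}$ is at most $2^{g_H-e_H}$~\cite{terhal}. Summing over the components of $\ket\psi$ gives $1/2<2^{g_H-e_H}$. Both exponents are integers, so $g_H\ge e_H$. Summing over $H$ shows that the run costs at least $S_t$.

A nearest-neighbour gate costs two, and a layer has at most $Q/2$ such gates. This gives the second statement.

Finally, consider a unitary circuit of depth $T$. By~\eqref{eq:dist}, there is a $t<n$ for which the output sites of $A_0$ and $C_t$ are more than $(D-5)/8$ apart. If this distance exceeded $2T$, the backward light cones of the two qubits would be disjoint. On the input above, the two qubits would end in a product state, whose fidelity with a Bell pair is at most $1/2$. Hence $2T>(D-5)/8$.
\end{IEEEproof}

The upper and lower bounds match on every box.

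\begin{theorem}
\label{thm:main}
Fix $d\ge1$. On every $d$-dimensional box with at least $4n$ sites, the minimum depth of a unitary nearest-neighbour multiplier is $\Theta(D)$, and its minimum number of two-qubit gates is $\Theta(nD)$. Both are attained by one exact circuit without ancillae. The gate count remains optimal among adaptive nearest-neighbour multipliers. So does the depth, if the box has $O(n)$ sites.
\end{theorem}
\begin{IEEEproof}
Place the registers in a sub-box with sides $\min(s_i,D)$. It has $v(D)\le2^dv(D-1)<2^{d+2}n$ sites. A path on $r$ vertices has routing number at most $r$, and Cartesian products satisfy $\rt(G\times G')\le2\,\rt(G)+\rt(G')$~\cite{acg}. The sub-box therefore has routing number at most $2dD$. Apply Theorem~\ref{thm:device} with $\varepsilon=1/(2d)$. Since $n^\varepsilon=o(D)$, the depth is $O(D)$ and there are $O(nD)$ gates. The lower bounds follow from Theorem~\ref{thm:lower}, because $D$ grows with $n$.
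\end{IEEEproof}

\begin{table}[!h]
\centering
\caption{Costs of multiplying two $n$-bit integers. The first row counts only SWAP layers and SWAP gates. The other rows count all gates.}
\label{tab:cost}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|c|c|c}
Design & Lattice & Width & Depth & Gates\\ \hline
Tiled multiplier~\cite{dobbs} & $2\times3$ tower & $\approx10.5n$ sites & $4n^2+5n-13$ & $10n^2+6n-13$\\
\cite{nie}, routed layer by layer & cube & $O(n\log n\log\log n)$ & $n^{1/3}(\log n)^{O(1)}$ & $n^{4/3}(\log n)^{O(1)}$\\ \hline
This work & $2\times3$ tower & $4n$ & $\Theta(n)$ & $\Theta(n^2)$\\
This work & square & $4n$ & $\Theta(n^{1/2})$ & $\Theta(n^{3/2})$\\
This work & cube & $4n$ & $\Theta(n^{1/3})$ & $\Theta(n^{4/3})$
\end{tabular}
\end{table}

Table~\ref{tab:cost} lists the main cases. On the tower of~\cite{dobbs} we have $D=\lceil2n/3\rceil$ for $n\ge4$. A quadratic number of two-qubit gates is therefore unavoidable on that shape, although the depth can be reduced from quadratic to linear. On a cube, both costs fall by polynomial factors. Only $O(n^{1+\varepsilon})$ of the gates are not SWAPs.

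Dobbs, Friedman and Paler also measure a layout by its \emph{usage ratio}, the fraction of sites used by the tiling, and by its \emph{effectiveness ratio}, the fraction that hold computational qubits. They report a usage ratio of $33/48$ for $n=4$. On a box with exactly $4n$ sites, both ratios equal one for our multiplier.

These comparisons hold for large $n$. We have not optimised the constants: Lemma~\ref{lem:mac} alone makes up to $441$ calls of Lemma~\ref{lem:core}, and the cells become small relative to the device only at very large sizes. We have not implemented the circuit, and claim no improvement at the operand lengths benchmarked in~\cite{dobbs}.

\section{Conclusion}
\label{sec:conclusion}

An exact multiplier can be assembled from standard cells with a constant number of routing steps and no qubits beyond its operands and product. On every rectangular lattice this gives the optimal depth and gate count, up to constant factors, at the minimum width.

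The result has three consequences for design. First, the single parameter $D$ determines the asymptotic cost of multiplication, so a resource estimate can be read from the shape of the device. Second, extra qubits cannot improve the order of the depth or gate count of a unitary multiplier on a given lattice. Third, the cells do not depend on the device, so a better method for permuting qubits, by SWAPs or by shuttling, can be used directly in the multiplier.

Several questions remain. The most practical one is how far the constants can be reduced. We also do not know whether the ancillae can be removed when $C$ starts with an arbitrary value, while keeping a constant number of rounds. Finally, bit $n-1$ of the product depends on all $2n$ input bits, so cells of $n^\varepsilon$ qubits need at least $1/\varepsilon$ rounds, whereas our schedule uses $O(\varepsilon^{-2})$.

\section*{Appendix}

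We give the schedule of the adder and prove Lemma~\ref{lem:add}. Subtraction is the reversed circuit, so we treat addition. Put $L=|Z|$ and ignore the bits of $Y$ at positions $L$ and above. Divide the positions into $J=\lceil L/k\rceil$ blocks of $k$ bits, the last of which may be shorter. Reserve a clean qubit $\gamma_j$ for block $j$.

We first construct a circuit $\Gamma$ that XORs into each $\gamma_j$ the carry entering block $j$ in the sum $Z+Y$, and changes nothing else. Build a tree whose leaves are the blocks by repeatedly grouping up to $k$ consecutive nodes under a parent. Its height is $O(1/\delta)$, and it has $O(J+1/\delta)$ nodes. Each node represents an interval of bit positions and receives three clean qubits. Two of them will store the carry leaving the interval, for incoming carry $0$ and for incoming carry $1$. The third will store the actual incoming carry.

The two outgoing carries of a leaf are computed from its bits of $Z$ and $Y$ with $O(k)$ Boolean gates. Those of a parent are computed from those of its children, again with $O(k)$ gates. We compute them level by level from the leaves upwards. The incoming carry of the root is zero. The incoming carries of the children of a node are computed with $O(k)$ gates from the incoming carry of the node and the outgoing carries of the children. We compute these level by level downwards. Finally we XOR the incoming carry of leaf $j$ into $\gamma_j$, and run both sweeps backwards.

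On each level, these computations are word operations on disjoint qubits. By Lemma~\ref{lem:word}, $\Gamma$ takes $O(1/\delta)$ rounds and $O(L/k+k^2)$ clean qubits. Listing~\ref{lst:add} uses it twice.

\begin{lstlisting}[caption={The adder. Here $Z_j$ and $Y_j$ are the bits in block $j$.}, mathescape, label={lst:add}]
01: Apply $\Gamma$
02: For all j in parallel: $Z_j$ += $Y_j+\gamma_j$, modulo $2^{|Z_j|}$
03: Apply NOT to every qubit of Z
04: Apply $\Gamma$
05: Apply NOT to every qubit of Z
\end{lstlisting}

Line 02 consists of word operations, and leaves the sum $S=Z+Y\bmod2^L$ in the register. It remains to check that Line 04 erases the carries. For a position $i$, let $z$, $y$ and $u$ be the residues modulo $2^i$ of the original $Z$, of $Y$ and of $S$. The original carry into position $i$ is one exactly when $z+y\ge2^i$, which is equivalent to $u<y$. After Line 03, the lower $i$ bits of the register hold $2^i-1-u$. Adding $y$ to this number gives a carry exactly when $y>u$. The two carries are equal, so Line 04 returns every $\gamma_j$ to zero. Line 05 restores $S$, and Lemma~\ref{lem:add} follows.

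\end{document}
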